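\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\fs}{\triangle}
\newcommand{\bs}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Difference equations with orthogonal polynomial solutions]
{A short proof of the classification of difference equations with discrete
orthogonal polynomial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Iliev and Xu that classifies the second
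order difference operators in $d$ variables whose eigenfunctions are discrete
orthogonal polynomials. One argument determines the operators, for linear and
quadratic eigenvalues alike, and one induction gives the orthogonal bases and
the norms of all the families.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The purpose of this paper is to simplify the proof of the theorem of Iliev and
Xu \cite{IX} that lists the operators
\begin{equation}\label{eq:D}
D=\sum_{i,j=1}^dA_{i,j}\fs_i\bs_j+\sum_{i=1}^dB_i\fs_i+C
\end{equation}
having as eigenfunctions the orthogonal polynomials of an inner product
$$
\langle f,g\rangle=\sum_{x\in V}f(x)g(x)W(x).
$$
Here $\fs_if(x)=f(x+e_i)-f(x)$ and $\bs_if(x)=f(x)-f(x-e_i)$, the coefficients
are real functions, and $W$ is a positive weight on a lattice set $V$. The
eigenvalue turns out to be linear or quadratic in the degree. In the linear case
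the eigenfunctions are products of Charlier polynomials and of Meixner and
Krawtchouk polynomials in one or several variables. In the quadratic case they
are relatives of the Hahn polynomials, on the orthant, a box, a simplex, or a
simplex with some corners removed. The precise statements are
Theorems~\ref{th:main} and~\ref{th:basis}.

For $d=1$ the problem is classical; see \cite{La,NSU} and
\cite[Chapter 5]{KLS}. Two variables were studied by Xu \cite{Xu}, and the general
case was settled in \cite{IX}. There the weight is eliminated from the
conditions for self-adjointness. This leaves compatibility conditions of degree
up to six and eight, which are treated as polynomial identities and solved
separately for the two kinds of eigenvalue. The bases are then obtained family
by family: by three inductions, by appeal to Karlin and McGregor \cite{KM}, and
by a limit. Later work, such as \cite{IX2,Sa,Il}, develops particular families,
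and we know of no second proof of the classification.

Our proof differs in three ways. First, we keep the weight. The conditions for
self-adjointness on one square of the lattice combine into the two-term relation
\eqref{eq:key}. Using this relation along the axes, and evaluating the resulting
identity at $0,e_1,\dots,e_d$, we determine $D$. The compatibility conditions
are never formed, so we need not assume that they hold identically, which is not
automatic when $V$ is finite. Second, a summation identity shows that
$\gamma_i$, the coefficient of the step $-e_i$, cannot vanish in the interior.
The set $V$ and the weight can then be read off. Third, all the operators are
written in one form, polynomial in its parameters, so that one induction proves
every orthogonality relation.

Several ingredients are known. The conditions for self-adjointness are those of
\cite[Proposition 2.2]{IX}, and are called detailed balance in probability
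\cite{Ke}. Lemma~\ref{le:coef} is essentially one half of
\cite[Theorem 3.7]{IX}; we prove it with the jump moments familiar from the
theory of Markov processes. In one variable, the identity of
Lemma~\ref{le:flux} defines the cumulative Ord family \cite{ABP}. The action of
the Hahn operator on partial sums of the variables appears in \cite{Sa}. The
shift relations of Section~\ref{se5} and their use for norms are classical
\cite{NSU,KLS}. The product bases, and the idea of summing out the last variable,
come from \cite{KM,Tr,IX}, and the relations between the families by change of
parameters and by limits are described in \cite{IX,IX2}. All of these
ingredients are proved below. We quote only the binomial, Chu--Vandermonde and
Gauss sums.

Section~\ref{se2} treats self-adjointness and introduces the operators of the
list. Section~\ref{se3} states the theorem and finds the shape of the
coefficients, and Section~\ref{se4} proves that the list is complete. The
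polynomials are constructed in Section~\ref{se5} for one variable and in
Section~\ref{se6} for several.

\section{Self-adjoint difference operators}\label{se2}

We write $|x|=x_1+\dots+x_d$, $x!=x_1!\cdots x_d!$, $x_I=\sum_{i\in I}x_i$, and
$$
[z]^h_n=z(z+h)\cdots(z+(n-1)h),\qquad (z)_n=[z]^1_n .
$$
Weights are supported in $\N_0^d$ and are extended by zero to $\Z^d$. We say that
$W$ \emph{has $k$ moments} if $\sum(1+|x|)^k|W(x)|<\infty$. Boundary terms will
be removed by the following consequence of $\sum 1/n=\infty$:
\begin{equation}\label{eq:liminf}
\sum_n n^k|w_n|<\infty\quad\Longrightarrow\quad
\liminf_{n\to\infty}n^{k+1}|w_n|=0 .
\end{equation}

The term $C$ does not affect self-adjointness, and we take $C=0$. Then
$$
Df(x)=\sum_vc_v(x)\bigl(f(x+v)-f(x)\bigr),
$$
where $v$ runs over the steps $\pm e_i$ and $e_i-e_j$, $i\ne j$, and
\begin{equation}\label{eq:c}
c_{e_i-e_j}=-A_{i,j},\qquad
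c_{e_i}=\beta_i:=\sum_kA_{i,k}+B_i,\qquad
c_{-e_j}=\gamma_j:=\sum_kA_{k,j}.
\end{equation}
The operator is \emph{self-adjoint} if $\langle Df,g\rangle=\langle f,Dg\rangle$
for all finitely supported $f,g$. Taking point masses for $f$ and $g$, we see
that this means
\begin{equation}\label{eq:bal}
W(x)c_v(x)=W(x+v)c_{-v}(x+v)\qquad\text{for all $x\in\Z^d$ and all $v$}.
\end{equation}
In particular, if $x\in V$ and $c_v(x)\ne0$, then $x+v\in V$. Hence $D$ acts on
functions on $V$, and the values of its coefficients outside $V$ play no role.
Any function $W$, possibly complex, that satisfies \eqref{eq:bal} is called
\emph{balanced} for $D$.

\begin{Lemma}\label{le:flux}
Suppose that $B_i$ and $A_{i,j}/x_j$ are polynomials of degree at most one in
$x_i$ alone, and that $W$ is balanced and has one moment. For a nonempty set $I$
of indices put $A_I=\sum_{i,j\in I}A_{i,j}$ and $B_I=\sum_{i\in I}B_i$. Then, for
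$n\in\N_0$,
\begin{equation}\label{eq:flux}
\sum_{x_I=n}W(A_I+B_I)=\sum_{x_I=n+1}WA_I=\sum_{x_I\le n}WB_I .
\end{equation}
Moreover, $\sum_xWB_i=0$ for every $i$.
\end{Lemma}

\begin{proof}
A step changes $x_I$ by $0$ or $\pm1$. By \eqref{eq:c}, the coefficients of the
steps that lower $x_I$ add up to $A_I$, and those of the steps that raise it add
up to $A_I+B_I$. Each of these coefficients is $O(1+|x|)$ on a level set of
$x_I$. Summing \eqref{eq:bal} over the raising steps and the level $x_I=n$ gives
the first equality. The second follows by telescoping, since $A_I=0$ where
$x_I=0$. For $I=\{i\}$ the middle sum is $O(n^2\sum_{x_i=n+1}|W|)$, which tends
to zero along a subsequence by \eqref{eq:liminf}.
\end{proof}

We now introduce the operators that occur in the classification.

\begin{Definition}\label{de:std}
Given $\ka=(\ka_1,\dots,\ka_d)$ and numbers $s,b,\ep,\eta$, put
$$
u_i=\ka_i+\ep x_i,\qquad a=\ep\eta,\qquad t=\eta|\ka|+\ep s+a-b .
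$$
The \emph{standard operator} with these parameters has the coefficients
\begin{equation}\label{eq:std}
A_{i,j}=x_j\bigl(\eta u_i+(\ep s-b)\delta_{i,j}\bigr),\qquad B_i=bx_i+s\ka_i .
\end{equation}
\end{Definition}

For this operator $\beta_i=u_i(s+\eta|x|)$ and $\gamma_i=x_i(t+a(|x|-1))$. Thus
\eqref{eq:bal} says that, for $y\in\N_0^d$ and $i\neq j$,
\begin{align}
(y_i+1)(t+a|y|)W(y+e_i)&=u_i(y)(s+\eta|y|)W(y),\label{eq:B1}\\
\eta(y_j+1)u_i(y)W(y+e_j)&=\eta(y_i+1)u_j(y)W(y+e_i).\label{eq:B2}
\end{align}
We attach to it the set and the weight
\begin{equation}\label{eq:W}
V=\{x\in\N_0^d:P(x)\ne0\},\quad W(x)=\frac{P(x)}{x!\,[t]^a_{|x|}},
\quad\text{where } P(x)=[s]^\eta_{|x|}\prod_{i=1}^d[\ka_i]^\ep_{x_i},
\end{equation}
and we write $M=\sup_V|x|$. Multiplying either $(\ka,\ep,b)$ or $(s,\eta,b)$ by a
positive number multiplies $D$ by that number and does not change $W$. So real
$\ep,\eta$ can be scaled into $\{0,\pm1\}$.

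A \emph{standard system} is a triple $(D,V,W)$ given by \eqref{eq:std} and
\eqref{eq:W}, with $\ka_i>0$, $s>0$ and with parameters from one row of the
following table. We use $t$ in place of $b$ as the free parameter.
$$
\begin{array}{c|l|c|l|l}
 &\text{family}&(\ep,\eta)&\text{conditions}&V\\ \hline
1&\text{Charlier}&(0,0)&t>0&\N_0^d\\
2&\text{Meixner}&(0,1)&t>|\ka|&\N_0^d\\
3&\text{Krawtchouk}&(0,-1)&s\in\N,\ t>0&|x|\le s\\
4&\text{Hahn type}&(1,1)&t>|\ka|+s+1&\N_0^d\\
5&\text{Hahn}&(1,-1)&s\in\N,\ t>s-1&|x|\le s\\
6&\text{Hahn, box}&(-1,1)&\ka\in\N^d,\ t>|\ka|-1&x_i\le\ka_i\\
7&\text{Hahn, box}&(-1,-1)&\ka\in\N^d,\ s>|\ka|-1,\ t>0&x_i\le\ka_i\\
8&\text{Hahn, cut simplex}&(-1,-1)&s\in\N,\ t>0,\text{ and}&|x|\le s,\text{ and}\\
 & & &\ka_i>s-1\text{ if }\ka_i\notin\N&x_i\le\ka_i\text{ if }\ka_i\in\N
\end{array}
$$
When $d=1$, row 4 is enlarged to all $\ka,s\in\C$ for which $(x+\ka)(x+s)$ is
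positive on $\N_0$, with $t>\max\{0,\ka+s+1\}$. This adds the non-real conjugate
pairs and the pairs lying in one interval $(-k-1,-k)$, $k\in\N_0$.

\begin{Proposition}\label{pr:std}
In a standard system, $b<0$, the weight is positive on $V$, and $D$ is
self-adjoint. In row $4$ the weight has $k$ moments exactly when $k<1-b$, and in
the other rows it has all moments. Its total mass is
\begin{equation}\label{eq:mass}
\langle1,1\rangle=
\begin{cases}
e^{|\ka|s/t}&\text{in row }1,\\
(1-\eta|\ka|/t)^{-\eta s}&\text{in rows }2,3,\\
\dfrac{\Gamma(t)\Gamma(t-|\ka|-s)}{\Gamma(t-|\ka|)\Gamma(t-s)}&\text{in row }4,\\[8pt]
(at-\ep|\ka|-\eta s-M)_M/(at)_M&\text{in rows }5\text{--}8.
\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
In each row $b<0$, $t+an>0$ for $0\le n<M$, and $\beta_i(y)>0$ whenever
$y,y+e_i\in V$. Since $P(y+e_i)=\beta_i(y)P(y)$, the weight is positive on $V$
and \eqref{eq:B1}, \eqref{eq:B2} hold for $|y|<M$. For $|y|\ge M$ both sides of
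these equations vanish. By the Chu--Vandermonde identity,
$$
\sum_{|x|=n}W(x)=\frac{[\,|\ka|\,]^\ep_n\,[s]^\eta_n}{n!\,[t]^a_n},\qquad n\le M .
$$
This is of order $n^{b-2}$ in row 4 and decays at least geometrically in rows 1
and 2. Its sum over $n$ is an exponential or binomial series in rows 1--3. In
rows 4--8 it is ${}_2F_1(\ep|\ka|,\eta s;at;1)$, with an upper parameter equal to
$-M$ when $M$ is finite.
\end{proof}

\section{Admissible equations}\label{se3}

Let $\Pi_n$ be the space of polynomials of degree at most $n$, and let $\Pi_n(V)$
consist of their restrictions to $V$. Put $\Pi_{-1}=0$ and
$r_n=\dim\Pi_n(V)-\dim\Pi_{n-1}(V)$.

\begin{Definition}[\cite{IX}]\label{de:adm}
The operator $D$ is \emph{admissible} if for each $n$ with $r_n>0$ there is a
number $\lambda_n$ such that $Df=\lambda_nf$ has $r_n$ linearly independent
solutions in $\Pi_n(V)$ and no nonzero solution in $\Pi_{n-1}(V)$.
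\end{Definition}

These solutions span a complement of $\Pi_{n-1}(V)$ in $\Pi_n(V)$. By induction,
\begin{equation}\label{eq:tri}
(D-\lambda_n)\Pi_n(V)\subset\Pi_{n-1}(V).
\end{equation}
We have $C=\lambda_0\ne\lambda_1$. After subtracting a constant from $D$ and
rescaling it, we may therefore assume that $\lambda_0=C=0$ and $\lambda_1=-1$.
The hypotheses of the classification are as follows.
\begin{itemize}
\item[(H1)] $0\in V\subset\N_0^d$, and $W$ has one moment.
\item[(H2)] No nonzero polynomial of degree at most $3$ vanishes on $V$.
\item[(H3)] $A_{i,j}$ vanishes on the hyperplane $x_j=0$.
\end{itemize}
In (H3), $A_{i,j}$ stands for the quadratic polynomial that agrees with this
coefficient on $V$. Its existence is shown in the proof of Lemma~\ref{le:coef}.

\begin{Theorem}[Iliev--Xu]\label{th:main}
Let $D$ be self-adjoint and admissible, with $\lambda_0=0$ and $\lambda_1=-1$,
and assume {\rm(H1)--(H3)}. Then the variables split into blocks $I$, each
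carrying a standard system $(D_I,V_I,W_I)$ with parameter $b_I$, such that
\begin{equation}\label{eq:split}
V=\prod_IV_I,\qquad W=W(0)\prod_IW_I,\qquad
D=\sum_I|b_I|^{-1}D_I\quad\text{on }V .
\end{equation}
Either there is a single block, from rows $4$--$8$, and $\lambda_n$ is quadratic
in $n$; or every block is from rows $1$--$3$, and $\lambda_n=-n$.

Conversely, every such operator is self-adjoint. It is admissible unless it
belongs to row $4$ and $b$ is an integer.
\end{Theorem}

The exception concerns only degrees beyond the range of orthogonality; see
Theorem~\ref{th:basis}.

\begin{Remark}\label{re:hyp}
(H2) and (H3) are the standing assumptions of \cite[Section 3]{IX}. Hypothesis
(H1) makes explicit the setting of \cite[Sections 4--6]{IX}, where $V$ and $W$
are generated from the origin by the ratios $W(x)/W(x-e_i)$. The condition
$0\in V$ cannot be dropped, because the hexagons of \cite{IX2} are not in the
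list. One moment is the least that is needed for a polynomial of degree one to be
orthogonal to the constants. We assume nothing else about the shape of $V$, not
even that it is connected.
\end{Remark}

Until the end of Section~\ref{se4}, $D$ satisfies the hypotheses of
Theorem~\ref{th:main}.

\begin{Lemma}\label{le:coef}
There are real constants such that, on $V$ and for all $i,j$,
$$
B_i=\ka_i-x_i,\qquad A_{i,j}=x_jL_{i,j},\qquad L_{i,j}=q_{i,j}x_i+l_{i,j},
\qquad q_{i,j}+q_{j,i}=2a .
$$
\end{Lemma}

\begin{proof}
For a multi-index $\mu\ne0$, apply $D$ to $z\mapsto(z-x)^\mu$ and put $z=x$.
The binomial theorem and \eqref{eq:tri} give
$$
\sum_vc_v(x)v^\mu\equiv\tau_{|\mu|}x^\mu\mod\Pi_{|\mu|-1}(V),\qquad
\tau_n=\sum_{k=0}^n(-1)^{n-k}\binom nk\lambda_k .
$$
For $\mu=e_i,\ 2e_i,\ e_i+e_j,\ 3e_i,\ 2e_i+e_j$ with $i\ne j$, the left side is,
respectively,
$$
B_i,\qquad 2A_{i,i}+B_i,\qquad A_{i,j}+A_{j,i},\qquad B_i,\qquad A_{i,j}-A_{j,i}.
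$$
The first case gives $B_i$, since $\tau_1=-1$. The fourth case and (H2) then give
$\tau_3=0$. Hence each $A_{i,j}$ agrees on $V$ with a polynomial in $\Pi_2$,
unique by (H2), and $A_{i,j}+A_{j,i}\equiv2ax_ix_j$ modulo $\Pi_1$ for all $i,j$,
where $2a=\tau_2$. By (H3), $A_{i,j}=x_jL_{i,j}$ with $L_{i,j}\in\Pi_1$. The
last congruence forces the linear part of $L_{i,j}$ to be a multiple of $x_i$.
\end{proof}

From now on the coefficients are identified with these polynomials.

\begin{Lemma}\label{le:pos}
{\rm(i)} If $0\le n<\sup_Vx_I$, then the sums in \eqref{eq:flux} are positive.

{\rm(ii)} For every $i$ we have $\ka_i>0$ and $e_i,2e_i,3e_i\in V$.
\end{Lemma}

\begin{proof}
We have $B_I=\ka_I-x_I$ and $\sum WB_I=0$. If $n<\ka_I$, then
$\sum_{x_I\le n}WB_I$ is a nonempty sum of positive terms. Otherwise it equals
$\sum_{x_I>n}W(x_I-\ka_I)$, which is again such a sum. This proves (i).

For $I=\{i\}$, the function $A_I+B_I$ equals $\beta_i(ne_i)$ on the level
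$x_i=n$. By (H2), $\sup_Vx_i\ge3$, so (i) gives $\beta_i(ne_i)>0$ for $n=0,1,2$.
As $\beta_i(0)=\ka_i$ and $0\in V$, (ii) follows from \eqref{eq:bal}.
\end{proof}

\section{The operators and their weights}\label{se4}

\subsection{The operator}\label{sse4.1}

\begin{Proposition}\label{pr:op}
The variables split into blocks so that $D$ is a sum of standard operators, one
in each block, with $s=1$, $b=-1$ and $\ep\eta=a$. If $a\ne0$, there is only one
block. If $a=0$, then $\ep=0$ in every block. The parameters are real, except
possibly for $\ep$ and $\eta$ when $d=1$ and $a\ne0$.
\end{Proposition}

\begin{proof}
Write $\gamma_j(y+e_j)=(y_j+1)g_j(y)$, so that $g_j\in\Pi_1$. By \eqref{eq:c},
$$
\fs_ig_j=q_{i,j}\quad\text{for all }i,j,\qquad
\fs_i\beta_j=L_{j,i}\quad\text{for }i\ne j .
$$
For $y\in V$ put $\rho_j(y)=(y_j+1)W(y+e_j)/W(y)$. On the triangle
$y,\ y+e_i,\ y+e_j$, the conditions \eqref{eq:bal} read
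\begin{equation}\label{eq:rho}
\beta_j=\rho_jg_j,\qquad \rho_jL_{i,j}=\rho_iL_{j,i}\qquad\text{on }V .
\end{equation}
Fix $i\ne j$, and let $G=g_j-g_i$ and $h=q_{i,j}-a$. Then $\fs_iG=h$ and
$q_{i,j}-q_{j,i}=2h$. With $R=(y_i+1)(y_j+1)W(y+e_i+e_j)/W(y)$, condition
\eqref{eq:bal} on the edge from $y+e_i$ to $y+e_i+e_j$ becomes
$$
R\,(g_j+q_{i,j})=\rho_i(\beta_j+L_{j,i})=\rho_i\rho_jg_j+\rho_iL_{j,i},
$$
where all functions are evaluated at $y$. Subtract the same equation with $i$ and
$j$ interchanged. The last terms cancel by \eqref{eq:rho}, and
$R(G+2h)=\rho_i\rho_jG$ remains. If $y+e_i\in V$, then $\rho_i(y)>0$ and
$R=\rho_i(y)\rho_j(y+e_i)$. Therefore
\begin{equation}\label{eq:key}
\rho_j(y+e_i)\,G(y+2e_i)=\rho_j(y)\,G(y)\qquad\text{whenever }y,\,y+e_i\in V .
\end{equation}

\smallskip\noindent
\emph{Step 1: $h=0$.} By \eqref{eq:key} and Lemma~\ref{le:pos}(ii), the product
$\rho_j(y)G(y)G(y+e_i)$ has the same value $K$ at $y=0,e_i,2e_i,3e_i$. Hence
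$$
\beta_j(ne_i)\,G(ne_i)\,G((n+1)e_i)=Kg_j(ne_i),\qquad n=0,1,2,3 .
$$
Each of the four factors has degree at most one in $n$, so this holds for all
$n$. Since $\beta_j(0)=\ka_j\ne0$, the left side would have degree at least two
if $h\ne0$. Thus $h=0$. The pair $i,j$ was arbitrary, so all $q_{i,j}$ equal
$a$, and $G$ is constant.

\smallskip\noindent
\emph{Step 2: either $G=0$ or $L_{i,j}=L_{j,i}=0$.} Let $G\ne0$ and
$y,y+e_i\in V$. Then \eqref{eq:key} gives $\rho_j(y+e_i)=\rho_j(y)$. Applying
$\fs_i$ to $\beta_j=\rho_jg_j$, we obtain
$$
ay_j+l_{j,i}=a\rho_j(y).
$$
If $a=0$, this gives $L_{j,i}=0$, and $L_{i,j}=0$ by symmetry. If $a\ne0$, it
gives $\rho_j(y+e_i)=\rho_j(y)=y_j+\rho_j(0)>y_j$, so $y+e_j$ and $y+e_j+e_i$
also belong to $V$. Starting from $y=0$, we find that all $ne_j$ belong to $V$
and that $nW(ne_j)$ increases with $n$. This contradicts the summability of $W$.

\smallskip\noindent
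\emph{Step 3: the constants.} In both cases of Step 2, \eqref{eq:rho} implies
\begin{equation}\label{eq:comm}
\beta_jL_{i,j}=\beta_iL_{j,i}\qquad\text{on }V .
\end{equation}
At the origin this says that $\eta_{i,j}:=l_{i,j}/\ka_i$ is symmetric in $i$ and
$j$. We have $\beta_i(e_k)=\ka_i(1+\eta_{i,k})$ for $k\ne i$, and
$\beta_i(e_i)=\ka_i+a+l_{i,i}-1$. Evaluating \eqref{eq:comm} at $e_k$,
$k\ne i,j$, and at $e_i$, we get
\begin{equation}\label{eq:eta}
\eta_{i,j}(\eta_{j,k}-\eta_{i,k})=0,\qquad
a=\eta_{i,j}(l_{i,i}-1-\eta_{i,j}\ka_i).
\end{equation}
Join $i$ to $j$ when $\eta_{i,j}\ne0$. By the first equation, this graph is a
disjoint union of complete graphs, and on each of them $\eta_{i,j}$ has a
constant value $\eta$. These are the blocks. By the second equation there is only
one block if $a\ne0$. Moreover, in a block with at least two elements,
\begin{equation}\label{eq:eps}
l_{i,i}=1+\eta\ka_i+\ep,\qquad \ep\eta=a,
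\end{equation}
where $\ep=a/\eta$. For a block $\{i\}$ we define $\ep$ and $\eta$ by solving
\eqref{eq:eps} in $\C$, taking $\ep=0$ if $a=0$. Now
$A_{i,j}=x_j(\eta u_i+(\ep+1)\delta_{i,j})$ within a block, and $A_{i,j}=0$
between different blocks, as required.
\end{proof}

\subsection{The set and the weight}\label{sse4.2}

\begin{proof}[Proof of the first part of Theorem~\ref{th:main}]
For a block $I$ we have $A_I=\sum_{j\in I}\gamma_j=x_I(t+a(x_I-1))$. By
Lemma~\ref{le:pos}(i),
\begin{equation}\label{eq:t}
t+an>0\qquad\text{for }0\le n<\sup_Vx_I .
\end{equation}
So $\gamma_i(x)>0$ whenever $x\in V$ and $x_i>0$, and then $x-e_i\in V$. By
\eqref{eq:bal} it follows that $\beta_i\ge0$ on $V$, and that for $y\in V$ we
have $\beta_i(y)>0$ exactly when $y+e_i\in V$. Thus $V$ is the set of points that
can be reached from the origin by steps $y\to y+e_i$ with $\beta_i(y)\ne0$. The
product of the $\beta_i$ along any increasing path from $0$ to $x$ is the product
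over the blocks of the functions $P$ in \eqref{eq:W}. Hence $V$ and $W/W(0)$ are
the products of the sets and the weights \eqref{eq:W}.

It remains to locate each block in the table. We consider one block and call its
size $d$. If $d=1$, $a\ne0$ and $V=\N_0$, then $\beta_1$ is positive on $\N_0$,
so $a>0$. Dividing $D$ by $a$ and factoring $\beta_1$, we obtain the enlarged
row 4, by \eqref{eq:t} and $b<0$. In all other cases we claim that the parameters
are real and that
\begin{equation}\label{eq:sign}
s+\eta n>0\quad(0\le n<M),\qquad
\ka_i+\ep n>0\quad(0\le n<\sup_Vx_i).
\end{equation}
Since $\beta_i(ne_i)>0$ for $n<\sup_Vx_i$, either inequality implies the other
when $d=1$, and the first implies the second for every $d$.

If $d=1$ and $a=0$, then $\ep=0$ and the claim is clear. If $d=1$ and $M<\infty$,
then one factor of $\beta_1$ vanishes at $M$. That factor is real and positive on
$[0,M)$, which proves the claim. Let $d\ge2$, and suppose that $n<M$ is the first
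integer with $s+\eta n\le0$. Choose $y,y+e_i\in V$ with $|y|=n$, and $j\ne i$.
From $\beta_i(y)>0$ we get $s+\eta n<0$ and $u_i(y)<0$. From $\beta_j(y)\ge0$ we
then get $u_j(y)\le0$, so $y_j\ge1$. But now $y-e_j\in V$ and
$\beta_i(y-e_j)<0$, a contradiction.

Scale $\ep$ and $\eta$ into $\{0,\pm1\}$, and recall that $\eta=0$ implies
$\ep=0$. The set $V$ is cut out of $\N_0^d$ by the inequality $|x|\le s$, present
when $\eta=-1$ and $s\in\N$, and by the inequalities $x_i\le\ka_i$, present when
$\ep=-1$ and $\ka_i\in\N$. By \eqref{eq:sign}, $V$ is finite as soon as $\ep$ or
$\eta$ equals $-1$. For $\ep\ge0$ this gives rows 1--5. Let $\ep=-1$. If the
inequality $|x|\le s$ is absent, then all $\ka_i$ must be integers and
$M=|\ka|$, which gives rows 6 and 7. If it is present, then $\sup_Vx_i=s$ for
every non-integer $\ka_i$, which gives row 8. In each row, the remaining
conditions are \eqref{eq:t}, \eqref{eq:sign} and $b<0$.
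\end{proof}

The formula for the eigenvalues, and the converse, are proved in
Section~\ref{se6}.

\section{Orthogonal polynomials of one variable}\label{se5}

In this section and the next, $D$ is a standard operator, the parameters $\ep$
and $\eta$ are suppressed from the notation, and
$$
\lambda_n=n\bigl(b+(n-1)a\bigr),\qquad\text{so that}\qquad
\lambda_n-\lambda_k=(n-k)\bigl(b+(n+k-1)a\bigr).
$$
For $d=1$ we drop the indices and define
\begin{equation}\label{eq:p}
p_n(x;\ka,s,b)=\sum_{k=0}^nk!\binom nk\binom xk\,[b+(n-1)a]^a_k\,
[\ka+k\ep]^\ep_{n-k}\,[s+k\eta]^\eta_{n-k}.
\end{equation}
This is a polynomial in $x$ and in all the parameters. For $a\ne0$ it equals
$$
[\ka]^\ep_n[s]^\eta_n\;{}_3F_2\left(\begin{matrix}-n,\ n-1+b/a,\ -x\\
\ka/\ep,\ s/\eta\end{matrix}\,;1\right).
$$
For $\ep=0$ the series reduces to the Meixner or Krawtchouk polynomial
${}_2F_1(-n,-x;s/\eta;b/(\eta\ka))$ if $\eta\neq0$, and to the Charlier
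polynomial ${}_2F_0(-n,-x;-;b/(\ka s))$ if $\eta=0$.

\begin{Lemma}\label{le:shift}
Let $n\ge1$ and $\wt p(x)=p_{n-1}(x;\ka+\ep,s+\eta,b+2a)$. Then
$$
\fs p_n=\lambda_n\wt p,\qquad p_n(x)=\beta(x)\wt p(x)-\gamma(x)\wt p(x-1).
$$
\end{Lemma}

\begin{proof}
The first identity follows term by term from $\fs\binom xk=\binom x{k-1}$. Next,
since $x\bs\binom x{k-1}=(k-1)\binom x{k-1}$,
$$
D\binom xk=\Bigl((k-1)\frac{A(x)}x+B(x)\Bigr)\binom x{k-1}
=\lambda_k\binom xk+\beta(k-1)\binom x{k-1}.
$$
Indeed, the factor in large parentheses has slope $\lambda_k/k$ and equals
$\beta(k-1)$ at $x=k-1$. The coefficient of $\binom xk$ in \eqref{eq:p} is
$\prod_{m<k}(\lambda_n-\lambda_m)\prod_{k\le m<n}\beta(m)$, so
$Dp_n=\lambda_np_n$. As $D=\beta\fs-\gamma\bs$, the first identity turns this
into $\lambda_n$ times the second. We may cancel $\lambda_n$, because it is a
nonzero polynomial in the parameters.
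\end{proof}

\section{Orthogonal polynomials of several variables}\label{se6}

\subsection{Orthogonality and norms}\label{sse6.1}

For $\nu\in\N_0^d$ put
$$
n_j=\sum_{k>j}\nu_k,\qquad b_j=b+2an_j-\eta\sum_{k<j}\ka_k,
$$
and define a polynomial of degree at most $|\nu|$ and a constant by
\begin{align}
\phi_\nu(x)&=\prod_{j=1}^d
p_{\nu_j}\bigl(x_j;\ \ka_j,\ s+\eta(x_1+\dots+x_{j-1}+n_j),\ b_j\bigr),
\label{eq:phi}\\
H_\nu&=(-1)^{|\nu|}[s]^\eta_{|\nu|}[b-\ep s]^a_{|\nu|}\prod_{j=1}^d
\nu_j!\,[\ka_j]^\ep_{\nu_j}[b_j+(\nu_j-1)a]^a_{\nu_j}[b_j-\eta\ka_j]^a_{\nu_j}.
\label{eq:H}
\end{align}
The next two statements hold for arbitrary parameters and complex $W$.

\begin{Lemma}\label{le:ops}
Let $W$ be balanced for the parameters $(\ka,s,b)$.
\begin{itemize}
\item[(i)] $\beta_dW$ is balanced for $(\ka+\ep e_d,s+\eta,b+2a)$. If $W$ has two
moments, then
$$
b(b+a)\sum\beta_dW=\ka_ds\,(b-\ep s)(b-\eta|\ka|)\sum W .
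$$
\item[(ii)] If $d\ge2$ and $W$ has one moment, then $\sum_{x_d}W$ is balanced for
$((\ka_1,\dots,\ka_{d-1}),s,b)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By \eqref{eq:B1} and \eqref{eq:B2}, $u_dW$ is balanced for
$(\ka+\ep e_d,s,b+a)$, and $(s+\eta|x|)W$ is balanced for $(\ka,s+\eta,b+a)$; in
both cases $t$ is unchanged. The identities $\sum WB_i=0$ of
Lemma~\ref{le:flux} give
$$
b\sum u_dW=\ka_d(b-\ep s)\sum W,\qquad
b\sum(s+\eta|x|)W=s(b-\eta|\ka|)\sum W .
$$
Now perform the two multiplications in succession.

(ii) For $i,j<d$, sum \eqref{eq:B2} over $y_d$. To obtain \eqref{eq:B1} for
$i<d$, write $y=(y',y_d)$ and combine \eqref{eq:B1} with the case $j=d$ of
\eqref{eq:B2}:
\begin{multline*}
(y_i+1)(t-\eta\ka_d+a|y'|)W(y+e_i)\\
=u_i(y)\bigl[(s+\eta|y'|)W(y)+\eta y_dW(y)-\eta(y_d+1)W(y+e_d)\bigr].
\end{multline*}
The last two terms cancel on summing over $y_d$, and $t-\eta\ka_d$ is the new
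value of $t$.
\end{proof}

\begin{Proposition}\label{pr:orth}
If $W$ is balanced for $(\ka,s,b)$ and has $|\nu|+|\mu|$ moments, then
$$
\sum W\phi_\nu\phi_\mu=0\quad\text{if }\nu\ne\mu,\qquad
[b]^a_{2|\nu|}\sum W\phi_\nu\phi_\mu=H_\nu\sum W\quad\text{if }\nu=\mu .
$$
\end{Proposition}

\begin{proof}
We use induction on $d+|\nu|+|\mu|$. The case $\nu=\mu=0$ is trivial. If
$\nu_d=\mu_d=0$, then $\phi_\nu$, $\phi_\mu$ and $H_\nu$ are the corresponding
objects in $d-1$ variables, and we apply Lemma~\ref{le:ops}(ii).

Otherwise we may assume that $\nu_d\ge1$. Let a tilde refer to the parameters of
Lemma~\ref{le:ops}(i), and put $\wt W=\beta_dW$. The first $d-1$ factors of
$\phi_\nu$ and of $\wt\phi_{\nu-e_d}$ coincide and do not involve $x_d$. For
fixed $x_1,\dots,x_{d-1}$, the functions $\beta_d$ and $\gamma_d$ are the
coefficients of the one-variable operator whose parameters appear in the last
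factor of $\phi_\nu$. Since $\gamma_d(x)W(x)=\wt W(x-e_d)$,
Lemma~\ref{le:shift} gives
$$
W\phi_\nu=\bs_d\bigl(\wt W\wt\phi_{\nu-e_d}\bigr),\qquad
\fs_d\phi_\mu=\theta\,\wt\phi_{\mu-e_d},\qquad
\theta=\mu_d\bigl(b_d+(\mu_d-1)a\bigr),
$$
where $\fs_d\phi_\mu=0$ if $\mu_d=0$. Sum by parts over $0\le x_d\le N$. The
boundary term is $O(N^{|\nu|+|\mu|+1}|W|)$ at $x_d=N$, so by \eqref{eq:liminf} it
tends to zero along a subsequence. Summing over the other variables, we find that
$\sum W\phi_\nu\phi_\mu=0$ if $\mu_d=0$, and otherwise
$$
\sum W\phi_\nu\phi_\mu=-\theta\sum\wt W\,\wt\phi_{\nu-e_d}\,\wt\phi_{\mu-e_d}.
$$
As $\wt W$ has $|\nu|+|\mu|-2$ moments, the induction hypothesis settles the case
$\nu\ne\mu$. For $\nu=\mu$ it remains to use Lemma~\ref{le:ops}(i) and the
relations
$$
[b]^a_{2|\nu|}=b(b+a)[b+2a]^a_{2|\nu|-2},\qquad
H_\nu=-\theta\,\ka_ds\,(b-\ep s)(b-\eta|\ka|)\,\wt H_{\nu-e_d}.
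$$
The second is obtained by removing the first term from each product in
\eqref{eq:H} that has length $|\nu|$ or $\nu_d$.
\end{proof}

\begin{Theorem}\label{th:basis}
For a standard system, $D\phi_\nu=\lambda_{|\nu|}\phi_\nu$ identically in $x$,
for every $\nu\in\N_0^d$. For $\nu,\mu\in V$,
\begin{equation}\label{eq:norm}
\langle\phi_\nu,\phi_\mu\rangle=
\delta_{\nu,\mu}\,\frac{H_\nu}{[b]^a_{2|\nu|}}\,\langle1,1\rangle,
\end{equation}
with $\langle1,1\rangle$ given by \eqref{eq:mass}. The polynomials $\phi_\nu$
with $\nu\in V$ and $|\nu|\le n$ form an orthogonal basis of $\Pi_n(V)$. In row
$4$, the last two statements are restricted to $|\nu|+|\mu|<1-b$ and to
$2n<1-b$, respectively.
\end{Theorem}

The denominator in \eqref{eq:norm} can vanish only in rows 7 and 8, for $|\nu|=M$
and $b=1-2M$. The formula is then understood as a limit in $t$.

\begin{proof}
We first note that
\begin{equation}\label{eq:neg}
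b+am<0\quad\text{for }0\le m\le2M-2,\qquad\text{except in row }4 .
\end{equation}
This is clear when $a\le0$. In rows 7 and 8, one of $|\ka|$ and $s$ equals $M$
and the other exceeds $M-1$, so $b=1-|\ka|-s-t<2-2M$. Now \eqref{eq:norm} follows
from Propositions~\ref{pr:std} and~\ref{pr:orth}. In the limiting case we use
that $V$ is finite and does not depend on $t$.

By \eqref{eq:p} and \eqref{eq:phi}, $\phi_\nu(0)=P(\nu)$, which is nonzero for
$\nu\in V$. So the $\phi_\nu$ with $\nu\in V$ and $|\nu|\le n$ are linearly
independent on $V$. They span $\Pi_n(V)$ by a count of dimensions: the products
$\prod_i\binom{x_i}{\nu_i}$ with $|\nu|\le n$ span $\Pi_n$, and those with
$\nu\notin V$ vanish on $V$.

Finally, let $n=|\nu|$. To leading order $D$ acts as
$a\sum x_ix_j\partial_i\partial_j+b\sum x_i\partial_i$, so
\begin{equation}\label{eq:tri2}
(D-\lambda_n)\Pi_n\subset\Pi_{n-1}.
\end{equation}
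Put $f=(D-\lambda_n)\phi_\nu\in\Pi_{n-1}$. Suppose that $\ka_i,s,\ep,\eta>0$ and
$-b/a>2n+1$. This is a rescaling of row 4, and $W$ has $2n+2$ moments. Hence
$\phi_\nu$ is orthogonal to $\Pi_{n-1}$, and $D$ is symmetric on $\Pi_n$ by
\eqref{eq:bal}. It follows that
$\langle f,f\rangle=\langle\phi_\nu,(D-\lambda_n)f\rangle=0$, so $f$ vanishes on
$\N_0^d$. Since $f$ is a polynomial in $x$ and in the parameters, and the
parameters range over an open set, $f$ is identically zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
An operator as in the theorem is self-adjoint by Proposition~\ref{pr:std}. By
\eqref{eq:tri2} it satisfies \eqref{eq:tri}, with the eigenvalues
$n(b+(n-1)a)/|b|$ for one block and $-n$ for blocks from rows 1--3. If
$\lambda_0,\dots,\lambda_n$ are distinct, then $D-\lambda_n$ is invertible on
$\Pi_{n-1}(V)$, so its kernel in $\Pi_n(V)$ has dimension $r_n$. Thus $D$ is
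admissible exactly when the $\lambda_n$ with $r_n>0$ are distinct. Outside row 4
they are distinct by \eqref{eq:neg}, since $r_n=0$ for $n>M$. In row 4,
$\lambda_n=\lambda_k$ with $n\ne k$ means $n+k=1-b$, which can occur exactly when
$b$ is an integer.
\end{proof}

\subsection{Summary}\label{sse6.2}

Theorem~\ref{th:main} gives all the operators, sets and weights.
Theorem~\ref{th:basis} gives an orthogonal basis with its norms for each block,
and for several blocks one takes products. Up to constant factors, the $\phi_\nu$
are the polynomials of \cite{IX}, under the following substitutions. The upper
signs belong to rows 5 and 6, and the theorem numbers are those of the arXiv
version.
$$
\begin{array}{c|c|c|c|l}
\text{rows}&\ka_i&s&t&\text{in \cite{IX}}\\ \hline
2&c_i&s&1&\text{Theorem 6.3}\\
3&p_i&N&1-|p|&\text{Theorem 6.2}\\
4&\sigma_i+1&\beta+1&\gamma+1&\text{Theorem 5.2}\\
6,\,7&l_i&\pm(\beta+1)&\pm(|l|+r-1)&\text{Theorem 5.3}\\
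5,\,8&\pm(\sigma_i+1)&N&\pm(N+\sigma_{d+1})&\text{Theorems 5.4, 5.5}
\end{array}
$$
For $d=1$ we recover the five families of \cite[Section 4]{IX}. In row 2,
formula \eqref{eq:norm} shows that the norm printed in (6.12) of that version
should be multiplied by
$\prod_j\bigl((1-c_j-\dots-c_d)/(1-|c|)\bigr)^{\nu_j}$.

\end{document}
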